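\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Comparison principle and optimal growth]{A comparison principle for the Lane-Emden equation\\ in arbitrary open sets and its optimal growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a comparison principle for $-\Delta_p u=\alpha\,u^{q-1}$, with $1\le q<p$, valid in every open set and for local subsolutions and supersolutions. The global summability required by Brasco, Prinari and Zagati is removed: the difference of the two functions may grow like $|x|^{p/(p-q)}\,h(|x|)$, where $h$ satisfies an integral test. For $p\ge 2$ the test is necessary and sufficient, in every dimension $N\ge2$. For $1<p<2$ it is more restrictive, and examples in high dimension show that the power of the logarithm it allows is still optimal.
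\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The Lane-Emden equation}
Let $1\le q<p<\infty$ and $\alpha>0$. On an open set $\Omega\subset\R^N$ we consider the {\it sub-homogeneous} equation
\begin{equation}\label{LE}
-\Delta_p u=\alpha\,|u|^{q-2}\,u,\qquad\mbox{ where }\quad \Delta_p u=\mathrm{div}(|\nabla u|^{p-2}\,\nabla u).
\end{equation}
For $q=1$ the right-hand side is the constant $\alpha$. Let $X^{q,p}(\Omega)$ be the space of $L^q$ functions with gradient in $L^p$, and let $X^{q,p}_0(\Omega)$ be the closure of $C^\infty_0(\Omega)$ in it. Brasco, Prinari and Zagati proved in \cite[Theorem 4.1]{BPZ} the following result: if $\Omega$ is connected, $u,v\in X^{q,p}(\Omega)$ are a positive subsolution and a positive supersolution, and $(u-v)_+\in X^{q,p}_0(\Omega)$, then $u\le v$.

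This needs no regularity, but it forces both functions to be small at infinity. It does not apply, for instance, to the bounded one-dimensional solution in the slab $\R^{N-1}\times(-1,1)$, nor to solutions in narrow cones, which grow at least like $|x|^{p/(p-q)}$. Our aim is to find out what has to be assumed at infinity, if the principle is to hold in every open set.

\subsection{Main results}
Throughout the paper we set
\[
\gamma=p-q,\qquad \beta=\frac{p}{p-q},\qquad \sigma=\min\{1,\,p-1\},
\]
and $h:[1,\infty)\to[1,\infty)$ is a non-decreasing function. Let $u$ be a local subsolution and $v$ a positive local supersolution in an arbitrary open set, with $u\le v$ on the finite boundary, in the Sobolev or in the pointwise sense. Our main result, Theorem \ref{thm:comparison}, gives $u\le v$ in $\Omega$ provided that
\begin{equation}\label{growth}
\left(\frac{1}{R^N}\int_{\Omega\cap B_R}(u-v)_+^p\,dx\right)^\frac1p\le C\,R^\beta\,h(R),\qquad\mbox{ for every }R\ge1,
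\end{equation}
and
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{r\,h(r)^{\gamma/\sigma}}=+\infty.
\end{equation}
There is no restriction on the growth of $u$ and $v$ separately, or of their gradients. We then show that:
\begin{itemize}
\item for $p\ge2$ and $N\ge2$, condition \eqref{test} is {\it necessary and sufficient}. Whenever it fails, there is a smooth connected set carrying infinitely many positive solutions which vanish at the boundary and are $O(|x|^\beta\,h(|x|))$ (Theorem \ref{thm:sector});
\vskip.2cm
\item for $1<p<2$, the exponent $\gamma/\sigma$ in \eqref{test} cannot be replaced by a smaller one independent of $N$. In particular, the test which is exact for $p\ge2$ is {\it not} sufficient for $p<2$ (Theorem \ref{thm:perforated}).
\end{itemize}
Consequently, in the whole range $1\le q<p$, comparison holds in all open sets of all dimensions under the condition $(u-v)_+=O(|x|^\beta\,(\log|x|)^\kappa)$ if and only if
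\[
\kappa\le\frac{\min\{1,\,p-1\}}{p-q}.
\]

The proof does not use hidden convexity. We compare $u$ with all the multiples $k\,v$, $k>1$, and average the resulting inequalities with respect to $k$. This bounds each moment of $u/v$ on a ball by a lower moment on the double ball, with a constant which {\it decreases} with the order. Condition \eqref{test} is what is needed to iterate this bound.

\subsection{Some comments}
Uniqueness for sub-homogeneous problems in bounded sets goes back to Brezis and Oswald \cite{BO} and to D\'iaz and Sa\'a \cite{DS}. The principle of \cite{BPZ} extends a semilinear one by Kajikiya \cite{Ka}. More general nonlinearities have since been treated by Mosconi \cite{Mo}, for uniqueness in sets of finite measure, and by Gallo and Squassina \cite[Lemma A.2]{GS}, for comparison in bounded regular sets. In unbounded sets there are results for related problems: see \cite{BK,PV} for weighted equations in the whole space, \cite{BG} for bounded solutions with KPP reactions and \cite{FMS} for narrow domains. We are not aware of earlier optimal growth conditions for \eqref{LE} in general open sets.

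For $p=2$, the critical role of the exponent $\beta$ for supersolutions in cones was found in \cite{KLMS}. In the linear case $p=2$, $q=1$, a pointwise version of Theorem \ref{thm:comparison} can be deduced from Burkholder's work on exit times and harmonic majorants \cite{Bu}. The form of \eqref{test}, and the idea of an iteration whose steps add up to a divergent series, recall T\"acklind's theorem for the heat equation \cite{Ta}. Our examples use two known tools: the homogeneous $p-$harmonic functions of Krol' and Aronsson \cite{Kr,Ar}, and the approximation of an absorption term by small holes \cite{CM,DMa,DMu}.

For $1<p<2$ our answer is less complete than for $p\ge2$, since the dimension in Theorem \ref{thm:perforated} depends on $\kappa$. In a {\it fixed} dimension $N\ge 2$ we only know that the critical power of the logarithm lies between $(p-1)/\gamma$ and $1/\gamma$. We also leave open whether \eqref{test} itself is necessary in this range.

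\subsection{Plan of the paper}
Section \ref{sec:2} contains the definitions and a pointwise inequality. Local estimates are derived in Section \ref{sec:3} and the comparison principle is proved in Section \ref{sec:4}. The counterexamples are in Section \ref{sec:5}. Three appendices contain an iteration lemma and the technical part of the construction for $p<2$.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $B_R$ for the ball of radius $R$ centered at the origin. The positive constants $c,C$ may change from line to line, and $f\simeq g$ means $c\,g\le f\le C\,g$. A {\it cut-off} is a function $\eta\in C^\infty_0(\R^N)$ with $0\le\eta\le1$. We set $\overline p=\max\{p,2\}$ and, for $a,b\in\R^N$,
\[
\cA(a)=|a|^{p-2}\,a,\qquad \cE(a,b)=\langle\cA(a)-\cA(b),a-b\rangle.
\]
We will use the classical relations
\begin{equation}\label{classical}
\cE(a,b)\simeq|\cA(a)-\cA(b)|\,|a-b|\simeq(|a|+|a-b|)^{p-2}\,|a-b|^2.
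\end{equation}

\subsection{Weak solutions}
A {\it subsolution} ({\it supersolution}) of \eqref{LE} is a function in $W^{1,p}_{\rm loc}(\Omega)$ which satisfies \eqref{LE} with $\le$ (with $\ge$) in the sense of distributions. Upon multiplying by a constant, we take $\alpha=1$ in all the proofs. The equation is invariant under $u\mapsto R^{-\beta}\,u(R\,\cdot)$.

\begin{defn}\label{defn:boundary}
For $u,v\in W^{1,p}_{\rm loc}(\Omega)$, we say that {\it $u\le v$ on $\partial\Omega$} if, for every $\ell>0$ and every cut-off $\eta$,
\[
\eta\,(u-v-\ell)_+\in W^{1,p}_0(\Omega)\qquad\mbox{ and }\qquad \eta\,|\nabla v|\in L^p(\{u>v+\ell\}).
\]
\end{defn}

\begin{rem}\label{rem:boundary}
This holds if $\limsup_{x\to\xi}(u-v)(x)\le0$ for every $\xi\in\partial\Omega$, because $\{u>v+\ell\}\cap B_R$ is then compactly contained in $\Omega$. It also holds under the assumptions of \cite[Theorem 4.1]{BPZ}, because $X^{q,p}_0(\Omega)\subset W^{1,p}_0(\Omega)$ by the Gagliardo-Nirenberg inequality. In that case $(u-v)_+\in L^p(\Omega)$, so \eqref{growth} holds with $h\equiv1$. Thus Theorem \ref{thm:comparison} contains that result. Finally, the definition implies $(u-v)_+\in L^p(\Omega\cap B_R)$ for every $R$, so \eqref{growth} is automatic in bounded sets.
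\end{rem}

In Section \ref{sec:5} we will need two known facts.
\begin{itemize}
\item[(F1)] If $G$ is open, bounded and connected and $0\le U\in W^{1,p}(G)$, then \eqref{LE} has a positive solution in $U+W^{1,p}_0(G)$, see \cite[Corollary 4.4]{BPZ}.
\item[(F2)] If $w_i\in W^{1,p}_{\rm loc}$ and both $w_i$ and $\Delta_p w_i$ are locally uniformly bounded, then a subsequence converges in $C^1_{\rm loc}$, see \cite{DB,To}.
\end{itemize}

\subsection{Averaged monotonicity}
The quantity $\cE(a,s\,b)$ may vanish for one value of $s$, but its average in $s$ controls $|a|^p$. The next lemma exploits this fact. It is convenient to write averages as expectations.

\begin{lemma}\label{lm:average}
Let $\delta,\omega\in(0,1]$ and let $S$ be a random variable with values in $(0,1]$, such that
\[
\E\big[(1-S)^{\overline p}\big]\le\delta^{\overline p}\qquad\mbox{ and }\qquad\mathrm{Var}(S)\ge\omega^2\,\delta^2\,\E[S^2].
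\]
Then for every $a,b\in\R^N$ and $z\ge0$ we have, with $C=C(p)$,
\[
p\,z\,\E\big[(1-S)\,|\cA(a)-\cA(S\,b)|\big]\le\frac12\,\E\big[\cE(a,S\,b)\big]+C\,\omega^{-p}\,\delta^{1+\sigma}\,z^p.
\]
\end{lemma}
\begin{proof}
For $p\le2$, \eqref{classical} gives $|\cA(a)-\cA(S\,b)|^{p/(p-1)}\le C\,\cE(a,S\,b)$. Since $1+\sigma=p$, Young's inequality suffices.

For $p>2$, \eqref{classical} and Young's inequality bound the left-hand side by
\[
\frac14\,\E\big[\cE(a,S\,b)\big]+C\,\delta^2\,z^2\,|a|^{p-2}+C\,\delta^p\,z^p.
\]
By minimizing in $b$ we get $\E[|a-S\,b|^2]\ge|a|^2\,\mathrm{Var}(S)/\E[S^2]$. Hence $\E[\cE(a,S\,b)]\ge c\,\omega^2\,\delta^2\,|a|^p$. To conclude, we use $C\,z^2\,|a|^{p-2}\le(c/4)\,\omega^2\,|a|^p+C'\,\omega^{2-p}\,z^p$.
\end{proof}

\section{Some local estimates}\label{sec:3}

In this section $u$ is a subsolution, $v$ is a supersolution which is positive almost everywhere, and $u\le v$ on $\partial\Omega$. For $k>1$ and $\ell\ge0$ we set
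\[
D(k,\ell)=\{x\in\Omega\,:\,u(x)>k\,v(x)+\ell\}.
\]
On this set $0<v<u\le k\,(u-v)/(k-1)$. Thus $u,v\in L^p(D(k,\ell)\cap B_R)$ for every $R$.

\begin{lemma}[Caccioppoli inequalities]\label{lm:caccioppoli}
For every $k>1$, $\ell\ge0$ and every cut-off $\eta$, we have
\begin{equation}\label{basic}
\begin{split}
\int_{D(k,\ell)}\eta^p\,\Big[\cE(\nabla u,k\,\nabla v)&+(k^{p-1}\,v^{q-1}-u^{q-1})\,(u-k\,v-\ell)\Big]\,dx\\
&\le p\int_{D(k,\ell)}\eta^{p-1}\,|\nabla\eta|\,(u-k\,v-\ell)\,|\cA(\nabla u)-\cA(k\,\nabla v)|\,dx.
\end{split}
\end{equation}
Moreover, if $0<\eps\le1$ and $k'=(1+\eps)\,k$, then with $C=C(p)$
\begin{equation}\label{caccioppoli}
\begin{split}
\int_{D(k',\ell)}\eta^p\,\Big[(|\nabla u|+k\,|\nabla v|)^p&+k^{p-1}\,v^{q-1}\,(u-k'\,v-\ell)\Big]\,dx\\
&\le\frac{C}{\eps^{p+\overline p}}\int_{D(k,\ell)}\big(u^p\,|\nabla\eta|^p+u^q\,\eta^p\big)\,dx.
\end{split}
\end{equation}
\end{lemma}
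\begin{proof}
We first take $\ell>0$. By Definition \ref{defn:boundary}, $\nabla u$ and $\nabla v$ are in $L^p$ on bounded subsets of $D(k,\ell)$, so $\varphi=\eta^p\,(u-k\,v-\ell)_+\in W^{1,p}(\Omega)$. Let $\psi_i\in C^\infty_0(\Omega)$ converge in $W^{1,p}(\Omega)$ to $\eta\,(u-v-\ell)_+\ge\varphi$. The functions $\min\{\varphi,(\psi_i)_+\}$ have compact support and converge to $\varphi$ in $W^{1,p}(\Omega)$. They vanish a.\,e.\ outside $\{\varphi>0\}$, together with their gradients. Thus $\varphi$ is a feasible test function for both $u$ and $v$. We multiply the inequality for $v$ by $k^{p-1}$ and subtract it from the one for $u$. This gives \eqref{basic}.

We now write \eqref{basic} with $s$ in place of $k$ and average over $s\in(k,k')$. At a point of $D(k,\ell)$, let $t=(u-\ell)/v$. The values of $s$ which contribute there are those in $(k,\min\{t,k'\})$. We take $s$ uniformly distributed on this interval and use Lemma \ref{lm:average} with
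\begin{equation}\label{choices}
S=\frac st,\qquad a=\eta\,\nabla u,\qquad b=\eta\,t\,\nabla v,\qquad z=(u-\ell)\,|\nabla\eta|.
\end{equation}
Its assumptions hold with $\omega=\eps/7$, by taking $\delta=1-k/t$ if $t\le k'$ and $\delta=1$ otherwise. Hence the right-hand side of \eqref{basic} is absorbed by half of the term containing $\cE$, up to the error $C\,\eps^{-p}\,u^p\,|\nabla\eta|^p$.

On $D(k',\ell)$ the whole interval $(k,k')$ contributes. If $M=|\nabla u|+k\,|\nabla v|$, the average of $|\nabla u-s\,\nabla v|^2$ is
\[
\Big|\nabla u-\frac{k+k'}{2}\,\nabla v\Big|^2+\frac{\eps^2\,k^2}{12}\,|\nabla v|^2\ge c\,\eps^2\,M^2.
\]
Since $\cE(\nabla u,s\,\nabla v)\ge c\,M^{p-\overline p}\,|\nabla u-s\,\nabla v|^{\overline p}$, Jensen's inequality shows that the average of $\cE$ is at least $c\,\eps^{\overline p}\,M^p$. For the lower order terms we use $k\le s\le k'$ and $u-s\,v-\ell\le u$. This proves \eqref{caccioppoli}.

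By monotone convergence, \eqref{caccioppoli} holds for $\ell=0$ as well. In particular, $\nabla u$ and $\nabla v$ are in $L^p$ on bounded subsets of $D(k,0)$, for every $k>1$. Then \eqref{basic} for $\ell=0$ follows by dominated convergence.
\end{proof}

\begin{lemma}[Local boundedness]\label{lm:sup}
For $1<K\le2$ and $R>0$ we have, with $C=C(N,p,K)$,
\[
u\le C\,R^\beta+C\left(\frac1{R^N}\int_{\Omega\cap B_{2R}}(u-v)_+^p\,dx\right)^\frac1p,\qquad\mbox{ a.\,e. in }B_R\cap\{u>K\,v\}.
\]
\end{lemma}
\begin{proof}
We use De Giorgi's iteration. By scaling, let $R=1$. For $k=K^{1/3}$, $\ell\ge1$ and $j\ge0$ we set
\[
k_j=k^{2-2^{-j}},\quad r_j=1+2^{-j},\quad D_j=B_{r_j}\cap\{u>k_j\,(v+\ell)\},\quad Y_j=\ell^{-p}\int_{D_j}u^p\,dx.
\]
Let $\eta$ be a cut-off supported in $B_{r_j}$, equal to $1$ on $B_{r_{j+1}}$, with $|\nabla\eta|\le C\,2^j$. Let $k'=(k_j\,k_{j+1})^{1/2}$ and $w=\eta\,(u-k'\,(v+\ell))_+$. As in the previous proof, $w\in W^{1,p}_0(\Omega)$.

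On $D_j$ we have $u>\ell\ge1$, so that $u^q\le u^p$ there and $|\{w>0\}|\le Y_j$. By \eqref{caccioppoli} we get $\int|\nabla w|^p\,dx\le C^{j+1}\,\ell^p\,Y_j$. Moreover, $w\ge c\,2^{-j}\,u$ on $D_{j+1}$. The Poincar\'e inequality $\int w^p\,dx\le C\,|\{w>0\}|^{p/N}\int|\nabla w|^p\,dx$ then yields
\[
Y_{j+1}\le C^{j+1}\,Y_j^{1+p/N}.
\]
Thus $Y_j\to0$ if $Y_0$ is small enough. This is the case for $\ell=1+C\,\|(u-v)_+\|_{L^p(\Omega\cap B_2)}$, with $C$ large. We obtain $u\le k^2\,(v+\ell)$ in $\Omega\cap B_1$. Where $u>k^3\,v$, this implies $u\le u/k+k^2\,\ell$, which is the claim.
\end{proof}

\section{A comparison principle}\label{sec:4}

\begin{thm}[Comparison principle]\label{thm:comparison}
Let $\alpha>0$, $1\le q<p<\infty$ and let $\Omega\subset\R^N$ be any open set. Let $u,v\in W^{1,p}_{\rm loc}(\Omega)$ be a subsolution and a supersolution of \eqref{LE}, with $v>0$ a.\,e.\ and $u\le v$ on $\partial\Omega$. Suppose that \eqref{growth} holds for a non-decreasing $h:[1,\infty)\to[1,\infty)$ satisfying \eqref{test}. Then
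\[
u\le v,\qquad\mbox{ a.\,e. in }\Omega.
\]
\end{thm}
\begin{proof}
We fix $1<K\le2$ and set $t=u/v$ and $f=(t-K)_+$. It is enough to prove that $f=0$. All the integrals below are restricted to $\{t>K\}$, and the constants do not depend on $R\ge1$, $k$ or $m$.

Let $\eta$ be a cut-off supported in $B_{2R}$, equal to $1$ on $B_R$, with $|\nabla\eta|\le2/R$. By Lemma \ref{lm:sup} and \eqref{growth}, on $B_{2R}\cap\{t>K\}$ we have
\begin{equation}\label{supbound}
u\le C\,R^\beta\,h(4R)\qquad\mbox{ and thus }\qquad u^p\,|\nabla\eta|^p+u^q\,\eta^p\le C\,h(4R)^\gamma\,u^q.
\end{equation}
\vskip.2cm\noindent
{\bf Part 1: all moments are finite.} For $k\ge K$ let $T(R,k)=\int_{B_R\cap\{t>k\}}u^q\,dx$. On $\{4k<t\le8k\}$ it holds $k^{p-1}\,v^{q-1}\,(u-2\,k\,v)\ge c\,k^\gamma\,u^q$. We use \eqref{caccioppoli} with $\eps=1$ and $\ell=0$ at the levels $k,2k,4k,\dots$ and sum the resulting bounds. By \eqref{supbound} we get
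\begin{equation}\label{tail}
T(R,4k)\le C\,k^{-\gamma}\,h(4R)^\gamma\,T(2R,k).
\end{equation}
By iteration, for each $R$ the function $k\mapsto T(R,k)$ decays faster than any power. By \eqref{caccioppoli}, the same is true of $\int_{B_R\cap\{t>k\}}(|\nabla u|+k\,|\nabla v|)^p\,dx$. Hence, for $\ell=0$ and $m>0$, each term in \eqref{basic} is absolutely integrable with respect to $(k-K)^{m-1}\,dx\,dk$ over $k>K$. From \eqref{tail} and \eqref{supbound} we also obtain
\begin{equation}\label{start}
\int_{B_R}f^{\gamma/2}\,u^q\,dx\le C\,h(4R)^\gamma\,T(2R,K)\le C\,R^{N+\beta q}\,h(4R)^p.
\end{equation}
\vskip.2cm\noindent
{\bf Part 2: an inequality between moments.} Let $d\nu=(f/t)\,u^q\,dx$. We claim that
\begin{equation}\label{moments}
\int_{B_R}f^{m+\gamma}\,d\nu\le\frac{C\,h(4R)^\gamma}{m^\sigma}\int_{B_{2R}}f^m\,d\nu,\qquad\mbox{ for every }m\ge\frac\gamma2.
\end{equation}
We integrate \eqref{basic}, with $\ell=0$, against $m\,(k-K)^{m-1}\,dk$ and use Fubini's theorem. At a given point $k$ ranges over $(K,t)$, which has mass $f^m$. After dividing by this mass, $S=k/t$ is a random variable of the form
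\[
S=1-\frac ft\,X,\qquad\mbox{ where $X$ has density $m\,(1-\xi)^{m-1}$ on $(0,1)$}.
\]
For this Beta distribution we have
\[
\E[X]=\frac1{m+1},\qquad\mathrm{Var}(X)=\frac{m}{(m+1)^2\,(m+2)},\qquad\E[X^{\overline p}]\le\frac{C}{(m+1)^{\overline p}}.
\]
Thus Lemma \ref{lm:average} applies with $\delta\simeq f/(t\,(m+1))$, with $\omega$ independent of $m$ and with $a,b,z$ as in \eqref{choices}. The lower order term in \eqref{basic} equals $\eta^p\,u^q\,(t^\gamma\,S^{p-1}-1)\,(1-S)$. Since $S\ge1-X$, we have
\[
\E\big[(t^\gamma\,S^{p-1}-1)\,(1-S)\big]\ge\frac{f}{t\,(m+1)}\,(c_m\,t^\gamma-1),\qquad c_m=\frac{m\,(m+1)}{(m+p-1)\,(m+p)}.
\]
We multiply by $m+1$ and use $f\le t$ and \eqref{supbound}. The outcome is
\[
\int\eta^p\,f^m\,(c_m\,t^\gamma-1)\,d\nu\le\frac{C\,h(4R)^\gamma}{m^\sigma}\int_{B_{2R}}f^m\,d\nu.
\]
As $c_m\to1$ and $t>K>1$, there is $m_1$ such that $c_m\,t^\gamma-1\ge c\,f^\gamma$ for $m\ge m_1$. For $\gamma/2\le m\le m_1$, we move the term containing $-1$ to the right-hand side and use $h\ge1$. In both cases \eqref{moments} follows.
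\vskip.2cm\noindent
{\bf Part 3: conclusion.} For integers $j\ge0$ and real $n\ge0$, we set
\[
z_j(n)=\left(\int_{B_{2^j}}f^{\gamma n+\gamma/2}\,d\nu\right)^\frac1\sigma,\qquad b_j=c\,h(2^{j+2})^{-\gamma/\sigma}.
\]
The sequence $b_j$ is non-increasing and $\sum b_j=+\infty$, by \eqref{test}. If $c$ is small and $A$ is large, \eqref{start} and \eqref{moments} give
\[
z_j(0)\le A^{j+1}\,b_j^{-\beta}\qquad\mbox{ and }\qquad z_j(n)\le\frac{z_{j+1}(n-1)}{n\,b_{j+1}},\quad\mbox{ for }n\ge1.
\]
The remaining assumption of Lemma \ref{lm:iteration} is H\"older's inequality. That lemma gives $z_j(1)=0$ for every $j$, that is $f=0$.
\end{proof}

By exchanging the roles of the two functions and using Remark \ref{rem:boundary}, we get the following

\begin{cor}[Uniqueness]
Let $\Omega\subset\R^N$ be open and let $h$ satisfy \eqref{test}. If $w_1,w_2\in C(\overline\Omega)$ are positive solutions of \eqref{LE} which agree on $\partial\Omega$, and $w_1-w_2=O(|x|^\beta\,h(|x|))$ at infinity, then $w_1=w_2$.
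\end{cor}

\section{Optimality of the growth condition}\label{sec:5}

\subsection{Perturbed sectors}
For $p\ge2$, the assumption of the next result is exactly the negation of \eqref{test}.

\begin{thm}[Necessity of the integral test]\label{thm:sector}
Let $N\ge2$, $\alpha>0$ and $1\le q<p<\infty$. Let $h:[1,\infty)\to[1,\infty)$ be non-decreasing, with
\[
\int_1^\infty\frac{dr}{r\,h(r)^\gamma}<+\infty.
\]
Then there is a smooth connected open set $\Omega\subset\R^N$ in which \eqref{LE} has infinitely many positive solutions $w\in C(\overline\Omega)$, with $w=0$ on $\partial\Omega$ and $w=O(|x|^\beta\,h(|x|))$.
\end{thm}
\begin{proof}
By adding dummy variables, it is enough to take $N=2$. We use polar coordinates $(r,\theta)$ and set $s=\log r$.
\vskip.2cm\noindent
{\bf Part 1: homogeneous profiles.} Let $\lambda>1$. The function $r^\lambda\,\phi(\theta)$ is $p-$harmonic if
\[
\big(Q^\frac{p-2}{2}\,\phi'\big)'+\lambda\,\big(1+(\lambda-1)\,(p-1)\big)\,Q^\frac{p-2}{2}\,\phi=0,\qquad Q=\lambda^2\,\phi^2+(\phi')^2.
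\]
As a system for $(\phi,\phi')$, this is smooth and $1-$homogeneous away from the origin. Hence the solution $\phi_\lambda$ with $\phi_\lambda(0)=1$ and $\phi_\lambda'(0)=0$ is global, even and smooth in $(\lambda,\theta)$, and $Q>0$. If we write $(\lambda\,\phi_\lambda,-\phi_\lambda')=Q^{1/2}\,(\cos\psi,\sin\psi)$, then
\[
\psi'=1+\frac{(\lambda-1)\,(p-1)}{\cos^2\psi+(p-1)\,\sin^2\psi}>1.
\]
Thus $\phi_\lambda$ decreases from $1$ to a first, simple zero $\theta_\lambda<\pi/2$.
\vskip.2cm\noindent
{\bf Part 2: an almost $p-$harmonic function.} The function $f(s)=h(e^s)^{-\gamma}$ is non-increasing and integrable on $(0,\infty)$. We set
\[
g(s)=8\int_0^\infty\frac{\tau\,f(\tau)}{(s+\tau)^2}\,d\tau,\qquad a(s)=\beta\,s-\frac1\gamma\,\log g(s).
\]
Then $g$ is decreasing, $\int_0^\infty g=8\int_0^\infty f$ and $g\ge f$. For $s\ge1$ we also have $g\ge c\,s^{-2}$ and $|g^{(i)}|\le C_i\,s^{-i}\,g$. It follows that
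\[
e^{a(s)}\le r^\beta\,h(r),\qquad\beta\le a'\le\beta+C,\qquad|a''|+|a'''|\le C\,s^{-2}\le C\,g.
\]
On $\Omega_0=\{s>s_0,\ |\theta|<\theta_{a'(s)}\}$ we define $H=e^{a(s)}\,\phi_{a'(s)}(\theta)$. At a point with $s=s_1$, we compare $H$ with the $p-$harmonic function $e^{a(s_1)+\lambda\,(s-s_1)}\,\phi_\lambda(\theta)$, where $\lambda=a'(s_1)$. Their derivatives in $(s,\theta)$ up to order two differ there by $O(s^{-2}\,e^a)$. Hence, for $s_0$ large,
\[
|\nabla H|\simeq\frac{e^a}{r}\qquad\mbox{ and }\qquad|\Delta_pH|\le C\,g\,e^{-a}\,|\nabla H|^p.
\]
Moreover, $H^{q-1}\le e^{(q-1)\,a}=g\,e^{-a}\,(e^a/r)^p$. We define a decreasing function $\omega$ by $\omega(e^{a(s)})=C\,g(s)\,e^{-a(s)}$, with $C$ large. Let
\[
H_0=e^{a(s_0+1)},\qquad\Omega=\{x\in\Omega_0\,:\,H(x)>H_0\}.
\]
This set is smooth and connected, and $H=H_0$ on its boundary. Since $H\le e^a$, we have
\[
|\Delta_pH|+H^{q-1}\le\omega(H)\,|\nabla H|^p\quad\mbox{ in }\Omega,\qquad I:=\int_{H_0}^\infty\omega=C\int_{s_0+1}^\infty g\,a'\,ds<+\infty.
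\]
\vskip.2cm\noindent
{\bf Part 3: the solutions.} Let $G_\pm(H_0)=0$ and $G_\pm'(\tau)^{p-1}=\exp(\pm\int_{H_0}^\tau\omega)$. Then
\[
\Delta_pG_\pm(H)=G'_\pm(H)^{p-1}\,\big(\Delta_pH\pm\omega(H)\,|\nabla H|^p\big).
\]
Thus $\Delta_pG_+(H)\ge0$ and $-\Delta_pG_-(H)\ge e^{-I}\,G_-(H)^{q-1}$. For $t^\gamma\ge e^I$, the functions
\[
\underline w=t\,e^{-\frac{2I}{p-1}}\,G_+(H)\qquad\mbox{ and }\qquad\overline w=t\,G_-(H)
\]
are a subsolution and a supersolution. They vanish on $\partial\Omega$ and $0<\underline w\le\overline w\le t\,r^\beta\,h(r)$ in $\Omega$.

We exhaust $\Omega$ by connected open sets $\Omega_i\Subset\Omega$ and solve \eqref{LE} in $\Omega_i$ with datum $\underline w$, by (F1). By Theorem \ref{thm:comparison}, these solutions lie between $\underline w$ and $\overline w$. By (F2), a subsequence converges to a solution in $\Omega$ with the same bounds. As $t$ can be arbitrarily large, we get infinitely many solutions.
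\end{proof}

\subsection{Perforated sets}
For $p<2$, the $p-$Laplacian diffuses very fast in regions where a solution is almost constant. This reduces the effect of the right-hand side and allows for counterexamples of slower growth.

\begin{thm}[The singular case]\label{thm:perforated}
Let $\alpha>0$, $1\le q<p<2$ and $\kappa>(p-1)/\gamma$. For every $N\ge N_0(p,q,\kappa)$ there is a smooth connected open set $\Omega\subset\R^N$ in which \eqref{LE} has infinitely many positive solutions $w\in C(\overline\Omega)$, with $w=0$ on $\partial\Omega$ and $w=O(|x|^\beta\,(\log|x|)^\kappa)$.
\end{thm}

The building block is a perforation for which a source $\eps$ changes the solution near the origin by roughly $\eps^{1/(p-1)}$, instead of $\eps$. It is constructed in Appendix \ref{app:C}.

\begin{prop}\label{prop:cell}
Let $1<p<2$, $k=1+12/((2-p)\,(p-1))$ and $n\ge k+1$. There exist a dimension $N\ge3$ and $L_0$ with the following property. Let $L\ge L_0$, $0<\tau\le1$ and
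\[
\Lambda=L^k,\qquad\eps=L^{-n\,(p-1)}\,\Lambda^{-6}.
\]
Then there is a finite union $E\subset\{3/4<|x|<4\,\Lambda\}$ of disjoint closed balls such that:
\begin{enumerate}
\item[{\it (i)}] the solution of $-\Delta_pV=\eps$ in $B_{\Lambda^3}\setminus E$, equal to $1+\tau$ on $\partial B_{\Lambda^3}$ and to $0$ on $\partial E$, satisfies $0<V\le3$, and $V\le\tau+6\,L^{-n}$ on $\partial B_{1/2}$;
\item[{\it (ii)}] the $p-$harmonic function $W$ in $B_{\Lambda^3}\setminus(E\cup\overline{B_{1/\Lambda}})$, equal to $1+\tau$ on $\partial B_{\Lambda^3}$ and to $0$ on the rest of the boundary, satisfies $W\ge\tau-6\,L^{-n}$ on $\partial B_{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:perforated}]
We choose $n$ so large that
\[
s:=\frac1{n-3\,\beta\,k-1}>0\qquad\mbox{ and }\qquad s\,\big(n\,(p-1)+6\,k\big)\le\kappa\,\gamma.
\]
We work in the dimension given by Proposition \ref{prop:cell}; higher dimensions follow by adding dummy variables. Let $L_j=j^s$, with the corresponding $\Lambda_j$ and $\eps_j$, and set
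\[
R_1=1,\quad R_{j+1}=2\,\Lambda_j^3\,R_j,\quad M_{j+1}=\left(\frac{R_j^p}{\eps_j}\right)^\frac1\gamma,\quad\tau_j=\frac{M_j}{M_{j+1}-M_j},\quad e_j=\frac{6\,L_j^{-n}}{\tau_j}.
\]
For large $j$ we have $\tau_j\simeq\Lambda_j^{-3\beta}$, so $e_j\le C\,j^{-1-s}$ is summable. We fix $j_0$ such that $L_j\ge L_0$, $0<\tau_j\le1$, $e_j\le1/2$ and $4\,\Lambda_j\,R_j<R_{j+1}/\Lambda_{j+1}$ for $j\ge j_0$. Let $E_j,V_j,W_j$ be given by the proposition, and define
\[
\Omega=\R^N\setminus\bigcup_{j\ge j_0}R_j\,E_j,\qquad\Omega_j=\Omega\cap B_{R_j/2},\qquad S_j=\partial B_{R_j/2}.
\]
We also set $V_j^*=(M_{j+1}-M_j)\,V_j(\cdot/R_j)$, and likewise $W_j^*$. Both equal $M_{j+1}$ on $S_{j+1}$, while
\[
V_j^*\le(1+e_j)\,M_j\qquad\mbox{ and }\qquad W_j^*\ge(1-e_j)\,M_j,\qquad\mbox{ on }S_j.
\]
We fix $t$ with $(t/2)^\gamma\ge3^{q-1}$. Since $V_j\le3$, $M_{j+1}-M_j\ge M_{j+1}/2$ and $\eps_j\,R_j^{-p}=M_{j+1}^{-\gamma}$, the function $t'\,V_j^*$ is a supersolution of \eqref{LE} in $\Omega_{j+1}$ for every $t'\ge t$.

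For $J>j_0$, let $w_J$ be the positive solution in $\Omega_J$ which equals $t\,M_J$ on $S_J$ and vanishes on the holes. We claim that
\[
t\,M_j\prod_{i=j}^{J-1}(1-e_i)\le w_J\le t\,M_j\prod_{i=j}^{J-1}(1+e_i)\qquad\mbox{ on }S_j,\quad j_0\le j\le J.
\]
This follows by backward induction. For the upper bound, we compare $w_J$ with a multiple of $V^*_j$ in $\Omega_{j+1}$, by Theorem \ref{thm:comparison}. For the lower bound, we compare the $p-$superharmonic function $w_J$ with a multiple of $W_j^*$. The domain of $W_j^*$ is contained in $\Omega$, because the earlier holes lie in $B_{R_j/\Lambda_j}$.

The first comparison also gives $w_J\le C\,t\,V_j^*$ in $\Omega_{j+1}$. By (F2), a subsequence converges to a solution $w$ in $\Omega$ with
\[
w\le C\,t\,V_j^*\quad\mbox{ in }\Omega_{j+1}\mbox{ for every }j\ge j_0,\qquad w\ge c\,t\,M_{j_0}\quad\mbox{ on }S_{j_0}.
\]
Thus $w$ vanishes continuously on $\partial\Omega$ and is positive by the minimum principle. By varying $t$ we get infinitely many solutions. Finally, for $R_j/2\le|x|\le R_{j+1}/2$ we have
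\[
w(x)\le C\,t\,M_{j+1}=C\,t\,R_j^\beta\,\eps_j^{-1/\gamma}\le C\,t\,|x|^\beta\,j^\kappa.
\]
Since $R_j\ge2^{j-1}$, this is the claimed growth.
\end{proof}

\appendix

\section{An iteration lemma}

\begin{lemma}\label{lm:iteration}
Let $A,B>0$ and let $\{b_j\}_{j\ge0}$ be positive and non-increasing, with $\sum b_j=+\infty$. Let $z_j:[0,\infty)\to[0,\infty)$ satisfy $z_j(\vartheta\,n)\le z_j(n)^\vartheta\,z_j(0)^{1-\vartheta}$ for $0<\vartheta<1$, and
\[
z_j(0)\le A^{j+1}\,b_j^{-B},\qquad z_j(n)\le\frac{z_{j+1}(n-1)}{n\,b_{j+1}}\quad\mbox{ for every real }n\ge1.
\]
Then $z_j(1)=0$ for every $j$.
\end{lemma}
\begin{proof}
Let $\lambda=1/(e\,A)$. We fix $J$ and define backwards
\[
s_J=0,\qquad s_j=\big(s_{j+1}+b_{j+1}-B\,(b_j-b_{j+1})\big)_+.
\]
With the convention $0^0=1$, we claim that
\begin{equation}\label{induction}
(\lambda\,s_j)^n\,z_j(n)\le A^{j+1}\,b_j^{-B},\qquad\mbox{ for }0\le n\le s_j/b_j.
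\end{equation}
This is true for $j=J$. Assume it for $j+1$, and let $s=s_{j+1}+b_{j+1}$ and $n=s/b_{j+1}$. Then $n-1=s_{j+1}/b_{j+1}$ and $s^{n-1}\le e\,s_{j+1}^{n-1}$. Hence
\[
(\lambda\,s)^n\,z_j(n)\le\lambda\,(\lambda\,s)^{n-1}\,z_{j+1}(n-1)\le A^{j+1}\,b_{j+1}^{-B}.
\]
Moreover,
\[
\left(\frac{s_j}{s}\right)^n\le\exp\left(-B\,\frac{b_j-b_{j+1}}{b_{j+1}}\right)\le\left(\frac{b_{j+1}}{b_j}\right)^B.
\]
Thus the inequality in \eqref{induction} holds for this $n$, which is at least $s_j/b_j$. It also holds with exponent $0$, and so for all intermediate exponents. This proves the claim.

Finally, $s_j\ge b_{j+1}+\dots+b_J-B\,b_j$ diverges as $J\to\infty$. We conclude by taking $n=1$ in \eqref{induction}.
\end{proof}

\section{Approximation of a measure by small holes}

The following is a variant of well-known results, see \cite{CM,DMu}; the choice of the holes follows \cite{DMa}. We include a proof of the form we need.

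\begin{lemma}\label{lm:holes}
Let $1<p<N$ and let $\mu\ge0$ be a measure with compact support $F$, such that $\mu(B_r(x))\le C\,r^{N-1}$ for all balls. There are finite unions $E_i$ of disjoint closed balls, lying within distance $o(1)$ from $F$, with the following property. Let $G\supset F$ be smooth, open and bounded, $U\in W^{1,p}(G)$ and $\eps\ge0$. Let $w_i\in U+W^{1,p}_0(G)$ vanish on $E_i$ and solve $-\Delta_pw_i=\eps$ in $G\setminus E_i$. Then $w_i$ converges, locally uniformly in $G\setminus F$, to the solution $w\in U+W^{1,p}_0(G)$ of
\[
-\Delta_pw+\mu\,|w|^{p-2}\,w=\eps.
\]
\end{lemma}
\begin{proof}
The growth of $\mu$ gives the trace inequality $\int|w|^p\,d\mu\le C\,\|w\|^p_{W^{1,p}(\R^N)}$, by applying the $W^{1,1}$ inequality of \cite[Section 1.4]{Maz} to $|w|^p$. We split $\R^N$ into half-open cubes $Q$ of side $1/i$ and keep those with $\mu(Q)>0$. Let $B_Q$ be the concentric ball of radius $\lambda_i/i$, with $\lambda_i<1/2$. Let $E_Q\subset B_Q$ be the concentric closed ball whose $p-$capacity relative to $B_Q$ is $\mu(Q)$. We set $E_i=\bigcup E_Q$ and $O_i=\bigcup B_Q$.

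Let $m_Q(w)$ be the mean of $w$ on $\partial B_Q$. The trace and Poincar\'e inequalities, rescaled to $Q$, give
\begin{equation}\label{trace}
\int_Q|w-m_Q(w)|^p\,d\mu\le C(\lambda_i)\,i^{1-p}\int_Q|\nabla w|^p\,dx.
\end{equation}
We let $\lambda_i\to0$ so slowly that $C(\lambda_i)\,i^{1-p}\to0$. Notice that $|O_i|\to0$.

Suppose that $v_i\rightharpoonup v$ in $W^{1,p}(G)$ and $v_i=0$ on $E_i$. By taking spherical means, $\int_{B_Q}|\nabla v_i|^p\,dx\ge\mu(Q)\,|m_Q(v_i)|^p$. Moreover, $1_{G\setminus O_i}\nabla v_i\rightharpoonup\nabla v$ in $L^p$ and $v_i\rightharpoonup v$ in $L^p(\mu)$. By \eqref{trace} we get
\[
\liminf_{i\to\infty}\int_G|\nabla v_i|^p\,dx\ge\int_G|\nabla v|^p\,dx+\int|v|^p\,d\mu.
\]
Conversely, let $v$ be Lipschitz near $F$; such functions are dense in $U+W^{1,p}_0(G)$. The lower bound is attained by $(1-\psi_i)\,v$, where $\psi_i$ is the sum of the capacitary potentials of $E_Q$ in $B_Q$.

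Thus the energies $\Gamma-$converge. By coercivity and strict convexity, their minimizers $w_i$ converge weakly to $w$. By the maximum principle they are bounded when $U$ is bounded, and in general they are locally bounded by interior estimates. Then (F2) gives the local uniform convergence in $G\setminus F$.
\end{proof}

\section{Construction of the perforation}\label{app:C}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
We first replace $E$ by an absorption term and build explicit barriers. Let
\[
a=\frac{p}{n\,(2-p)-1},\qquad A=\frac pa-p,
\]
so that $1/a\ge n\,(2-p)/4\ge3$. We fix an integer $d\ge2$ with $(d-p)/a\ge n$. For $N>d$, we denote by $y$ the orthogonal projection of $x\in\R^N$ on $\R^d\times\{0\}$, and set
\[
\varrho=|y|^a\,|x|^{1-a},\qquad U=1-\varrho^{-n}.
\]
Observe that $|y|\le\varrho\le|x|$ and $\varrho^{A+p}=|y|^p\,|x|^A$. We will choose $N$, then an exponent $B_0$, and finally $L$, each large enough. No constant will depend on $L$ or $\tau$.
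\vskip.2cm\noindent
{\bf Part 1: the linearized operator.} On $\{y\ne0\}$ let $X=x/|x|^2$, $P=\nabla\log\varrho$ and $\omega=(|x|\,|P|)^{-2}$. Then $|P|^2=a^2\,|y|^{-2}+(1-a^2)\,|x|^{-2}$, so that $a\le|y|\,|P|\le1$ and $0<\omega\le1$. Direct computations give
\begin{gather*}
|X|^2=\langle X,P\rangle=-\langle X,\nabla\log|P|\rangle=\omega\,|P|^2,\qquad\mathrm{div}\,X=(N-2)\,\omega\,|P|^2,\\
\mathrm{div}\,P=\Big[\frac{d-2}{a}+(1-a)\,N\,\omega+O(\omega)\Big]\,|P|^2,\qquad\langle P,\nabla\log|P|\rangle=-\Big[\frac1a+O(\omega)\Big]\,|P|^2,
\end{gather*}
and $\langle P,\nabla\omega\rangle=O(\omega)\,|P|^2$. In this part, the constants in $O(\cdot)$ depend only on $p,n,d$.

Let $\cL z=\mathrm{div}(D\cA(\nabla U)\,\nabla z)$. For $z=|x|^{-A'}\,\varrho^{-B}$, with $A'\in\{0,A\}$ and $B\ge1$, we have
\[
D\cA(\nabla U)\,\nabla z=-|\nabla U|^{p-2}\,z\,(A'\,X+b\,P),\qquad b=(p-2)\,A'\,\omega+(p-1)\,B.
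\]
Since $|\nabla U|=n\,\varrho^{-n}\,|P|$, taking the divergence gives
\[
\frac{-\cL z}{|\nabla U|^{p-2}\,|P|^2\,z}=(p-1)\,B\,\Big[(2-p)\,n+\frac{d-p}{a}-B\Big]+N\,\omega\,\big[A'+(1-a)\,b\big]+O(B\,\omega).
\]
The second bracket is at least $(1-a)\,(p-1)\,B$. We fix $N$ so large that its term absorbs the remainder, and also $N\ge2\,d/a+2$ and $N-p\ge n\,(p-1)$. Then
\begin{equation}\label{linear}
\cL z\le-c\,|\nabla U|^{p-2}\,|y|^{-2}\,z,\qquad\mbox{ for }1\le B\le n.
\end{equation}
In particular, $(p-1)\,\Delta_pU=-\cL(\varrho^{-n})>0$. As the formula contains the term $-(p-1)\,B^2$, we can now fix $B_0>1$ such that $\cL(|x|^{-A}\,\varrho^{-B_0})\ge0$.

Let $u=\tau+U_+$. Its $p-$Laplacian is the non-negative measure
\[
\nu=1_{\{\varrho>1\}}\,\Delta_pU\,dx+|\nabla U|^{p-1}\,\mathcal H^{N-1}|_{\{\varrho=1\}}.
\]
We set $\mu=u^{1-p}\,1_{B_{3\Lambda}}\,\nu$. This measure is supported in $\{1\le|x|\le3\,\Lambda\}$, away from $\{y=0\}$, and it satisfies the assumption of Lemma \ref{lm:holes}.
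\vskip.2cm\noindent
{\bf Part 2: an auxiliary function.} Let $D=\{\varrho<L\}\cap B_{3\Lambda}$. Since $|y|=|x|\,(\varrho/|x|)^{1/a}$ and $(k-1)/a\ge3\,n/(p-1)$, we have
\begin{equation}\label{thin}
|y|\le L^{-\frac{2n}{p-1}},\qquad\mbox{ in }\overline D\setminus B_\Lambda.
\end{equation}
For a symmetric matrix $M$ let $\cP(M)=\max_{|e|\le1}\,[\mathrm{tr}\,M+(p-2)\,\langle M\,e,e\rangle]$. This is subadditive and $\cP(-D^2|y|^2)<0$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We set
\[
\Gamma(x)=2\,\chi(|x|-1)-C_1\,|y|^2\,\chi(|x|),
\]
where $C_1$ is so large that $\cP(D^2\Gamma)\le-1$ for $2\le|x|\le3$. For $|x|\le2$ we have $\cP(D^2\Gamma)\le C\,|y|$ and $|\nabla\Gamma|\le C\,|y|$. We define
\[
\Phi(x)=\lambda\,\Big(\frac2a\,|y|^2-|x|^2\Big)+\Gamma\Big(\frac x\Lambda\Big),\qquad\lambda=L^{-n-2}\,\Lambda^{-2},
\]
and notice that $\lambda^{p-1}\,\Lambda^{p-2}\ge L^2\,\eps$. By \eqref{thin}, on $\overline D$ it holds
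\begin{equation}\label{Phi}
\Phi\ge-L^{-n},\qquad|\nabla\Phi|\le1,\qquad|y|\,|\nabla\Phi|+|y|^2\,|D^2\Phi|\le C\,L^{-n-2}.
\end{equation}
Moreover, $\Phi\ge2-L^{-n}$ on $\overline D\cap\partial B_{3\Lambda}$ and $\Phi\le L^{-n}$ on $B_1$.

In $D\cap B_{2\Lambda}$ we have $\cP(D^2\Phi)\le-\lambda$ and $|\nabla\Phi|\le C\,\lambda\,\Lambda$. In the rest of $D$ we have $\cP(D^2\Phi)\le-\Lambda^{-2}$. As $p<2$, in both cases we get
\begin{equation}\label{inner}
-\Delta_p\Phi\ge\eps,\qquad\mbox{ in }D.
\end{equation}
This holds weakly across the critical points as well, as one sees by replacing $|\nabla\Phi|^2$ with $|\nabla\Phi|^2+\delta$ and letting $\delta\to0$. Finally, in $B_\Lambda$ we have $\langle\nabla\Phi,P\rangle\ge2\,\lambda$, because $\langle y,P\rangle\ge a$ and $\langle x,P\rangle=1$. Thus
\begin{equation}\label{flux}
\Big\langle\cA(\nabla\Phi),\frac P{|P|}\Big\rangle\ge c\,L^2\,\eps\,|y|,\qquad\mbox{ in }B_\Lambda\cap\{y\ne0\}.
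\end{equation}
\vskip.2cm\noindent
{\bf Part 3: the upper barrier.} Let $\zeta=0$ on $\{\varrho\le1\}$ and
\[
\zeta=L\,\eps\,|x|^{-A}\,(\varrho^{-1}-\varrho^{-B_0})+L^{-n}\,(\varrho^{-1}-1),\qquad\mbox{ on }\{\varrho>1\}.
\]
The function $v=u+4\,L^{-n}+\Phi+\zeta$ is Lipschitz on $\overline D$ and satisfies
\begin{equation}\label{values}
v\ge u+2\,L^{-n}\ \mbox{ in }D,\qquad v\ge1+\tau+L^{-n}\ \mbox{ on }\partial D,\qquad v\le\tau+5\,L^{-n}\ \mbox{ on }\partial B_{1/2}.
\end{equation}
We claim that
\begin{equation}\label{super}
-\Delta_pv+\mu\,v^{p-1}\ge\eps,\qquad\mbox{ in }D.
\end{equation}
On $\{\varrho<1\}$ this is \eqref{inner}.

On $\{1<\varrho<L\}$, let $Z=(L\,\eps\,|x|^{-A}+L^{-n})/\varrho$. By using $|x|\ge\varrho$ and $n-A-1=n\,(p-1)+p$, we find $L^{-n-1}\le Z\le2\,\varrho^{-n}/L$. Thus \eqref{linear}, the choice of $B_0$ and \eqref{Phi} show that $z=\Phi+\zeta$ satisfies
\[
\cL z\le-c\,|\nabla U|^{p-2}\,|y|^{-2}\,Z,\qquad|y|\,|\nabla z|+|y|^2\,|D^2z|\le C\,Z.
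\]
On the other hand, $|y|\,|\nabla U|\simeq\varrho^{-n}$ and $|y|^2\,|D^2U|\le C\,\varrho^{-n}$. In particular $|\nabla z|\le C\,|\nabla U|/L$, and Taylor's formula gives
\[
|\Delta_p(U+z)-\Delta_pU-\cL z|\le C\,|\nabla U|^{p-2}\,|y|^{-2}\,Z^2\,\varrho^n\le\frac CL\,|\nabla U|^{p-2}\,|y|^{-2}\,Z.
\]
Since $n\,(2-p)-1=A+p$, we obtain
\[
\Delta_pU-\Delta_pv\ge c\,|\nabla U|^{p-2}\,|y|^{-2}\,Z\ge c\,L\,\eps\,\frac{\varrho^{A+p}}{|y|^p\,|x|^A}=c\,L\,\eps\ge\eps.
\]
As $\mu\,v^{p-1}\ge\nu$ in $D$, this proves \eqref{super} in this region.

It remains to check the part of \eqref{super} carried by $\{\varrho=1\}$. There $u=\tau\le1$, so the density of $\mu\,v^{p-1}$ is at least $(1+c\,L^{-n})\,|\nabla U|^{p-1}$, by \eqref{values}. Moreover, $|x|^{-A}=|y|^p$ and $|\nabla U|\simeq1/|y|$, while the gradient of the last term of $\zeta$ is opposite to $\nabla U$. Hence the jump of the normal component of $\cA(\nabla v)$ is at most
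\[
(1+C\,L^{-n-2})\,|\nabla U|^{p-1}+C\,L\,\eps\,|y|-\Big\langle\cA(\nabla\Phi),\frac P{|P|}\Big\rangle.
\]
In $B_\Lambda$ the sum of the last two terms is negative, by \eqref{flux}. Outside $B_\Lambda$ it is at most $2\le C\,L^{-2n}\,|\nabla U|^{p-1}$, by \eqref{Phi} and \eqref{thin}. This completes the proof of \eqref{super}.

Let $V_\mu$ solve $-\Delta_pV_\mu+\mu\,|V_\mu|^{p-2}\,V_\mu=\eps$ in $B_{\Lambda^3}$, with boundary value $1+\tau$. It is non-negative, and comparison with the radial solution of $-\Delta_pw=\eps$ gives
\begin{equation}\label{torsion}
V_\mu\le1+\tau+(\eps\,\Lambda^{3p})^\frac1{p-1}\le1+\tau+L^{-n}.
\end{equation}
By \eqref{values}, we can test with $(V_\mu-v)_+$ in $D$. Since the operator is monotone, we get $V_\mu\le v$ in $D$. Thus $V_\mu\le\tau+5\,L^{-n}$ on $\partial B_{1/2}$.
\vskip.2cm\noindent
{\bf Part 4: the lower barrier.} On $G=B_{\Lambda^3}\setminus\overline{B_{1/\Lambda}}$ we consider the Lipschitz function
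\[
\underline u=\tau-L^{-n}+(1+L^{-n})\,U_+-\Lambda^{-n}\,\min\{\varrho^{-n},\,1+|x|^{-n}\}.
\]
It satisfies $\underline u\le u\le1+\tau$, it is non-positive on $\partial B_{1/\Lambda}$, and $\underline u\ge\tau-2\,L^{-n}$ on $\partial B_{1/2}$.

The minimum is $p-$superharmonic, by Part 1 and because $N-p\ge n\,(p-1)$. Thus $\Delta_p\underline u\ge0$ on $\{\varrho<1\}$. Near $\{\varrho\ge1\}$, the function $\underline u$ differs from $(1+L^{-n})\,U_++\Lambda^{-n}\,U$ by a constant. Since $(1+L^{-n})^{p-1}-\Lambda^{-n\,(p-1)}\ge1$, we get
\[
\Delta_p\underline u\ge\nu\ge\mu\,|\underline u|^{p-2}\,\underline u,\qquad\mbox{ in }G.
\]
Let $W_\mu$ solve $-\Delta_pW_\mu+\mu\,|W_\mu|^{p-2}\,W_\mu=0$ in $G$, with values $1+\tau$ on the outer sphere and $0$ on the inner one. Then $W_\mu\ge\underline u$, so $W_\mu\ge\tau-2\,L^{-n}$ on $\partial B_{1/2}$.
\vskip.2cm\noindent
{\bf Part 5: conclusion.} We apply Lemma \ref{lm:holes} to $\mu$ and take $E=E_i$, with $i$ large. Then $V$ and $W$ differ from $V_\mu$ and $W_\mu$ by less than $L^{-n}$ on $\partial B_{1/2}$. Finally, $V>0$ by the minimum principle, and $V\le3$ follows as in \eqref{torsion}.
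\end{proof}

\end{document}
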